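\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}
\theoremstyle{definition}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\newtheorem*{mainthree}{Main Theorem 3}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newcommand{\Fl}{\overline{\mathbb{F}_\ell}}
\newcommand{\Ql}{\overline{\mathbb{Q}_\ell}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\e}{\epsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\ban}{\mathrm{b}}
\newcommand{\tnb}{\mathrm{tnb}}
\DeclareMathOperator{\GL}{GL}
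\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A converse theorem for the $\ell$-modular local Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $F$ be a non-archimedean local field and $\ell$ a prime different from its residual characteristic. We determine exactly when two generic $\Fl$-representations of $\GL_n(F)$ have the same local factors of pairs. In particular, these factors determine the inertial supercuspidal support, and they separate cuspidal representations. This turns the preservation theorem of Kurinczuk and Matringe into an equivalence. We also show that the properties listed in that theorem never characterize the correspondence.
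\end{abstract}

\section{Introduction}

Throughout, $F$ is a non-archimedean local field whose residue field has $q$ elements and characteristic $p$, its Weil group is $\W_F$, and $\ell\neq p$ is a prime. Representations are smooth, and have coefficients in $\Fl$ unless we say otherwise.

In characteristic zero, the local Langlands correspondence preserves local factors of pairs, and Henniart's converse theorem \cite{H93} shows that these factors determine a generic representation. Over $\Fl$, Vign\'eras constructed a correspondence by reduction modulo $\ell$ \cite{V01}. Kurinczuk and Matringe \cite{KM} modified it into a bijection $\C$, from irreducible representations of $\GL_n(F)$ to the so-called $\C$-parameters of dimension $n$. Their main theorem lists four properties of $\C$:
\begin{enumerate}[{(P1)}]
\item it commutes with twisting by characters;
\item it takes central characters to determinants;
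\item it commutes with duals;
\item it takes the $L$, $\gamma$ and $\e$-factors of pairs of generic representations, defined in \cite{KM17}, to those of the tensor product of their parameters.
\end{enumerate}
They ask how far these properties characterize $\C$.

The preservation of local factors has since been extended beyond the generic case by Droschl, for Godement--Jacquet factors in \cite{Dr1} and for Rankin--Selberg factors of standard modules in \cite{Dr2}. In \cite{KM20}, the passage from Vign\'eras' correspondence to $\C$ is characterized, the underlying representations of $\W_F$ being given. The converse direction meets an obstacle. Moss \cite{Moss} found two generic representations of $\GL_2(F)$, with $q=5$ and $\ell=2$, which have different inertial supercuspidal supports but the same $\gamma$-factors against all characters. The known converse theorems for general $\ell$ therefore change the invariants. Vign\'eras \cite{V00} introduces new factors for $\GL_2$, and Moss twists by representations over Artin local rings with nilpotents; see also \cite{BGGIMZ} for finite groups.

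In this work we keep the ordinary $\Fl$-valued factors, allow twists of all ranks, and determine exactly what information they carry. We need two definitions to state the answer. Let $I_F\supseteq P_F$ be the inertia and wild inertia groups, and $\nu$ the unramified character sending a geometric Frobenius element to $q^{-1}$.
\begin{enumerate}[{(1)}]
\item A \emph{cycle} is the direct sum of the distinct twists $\nu^k\Psi$ of an irreducible representation $\Psi$ of $\W_F$. A semisimple representation is uniquely of the form $\Phi=\Phi_\ban\oplus\Phi_\tnb$, where $\Phi_\tnb$ is a sum of cycles and $\Phi_\ban$ contains no cycle.
\item An irreducible representation $\sigma$ of $P_F$ extends to a representation $\tau_\sigma$ of its stabilizer in $\W_F$. This stabilizer acts on $\Phi_\sigma=\Hom_{P_F}(\tau_\sigma,\Phi)$. We call the $\W_F$-orbit of $\sigma$ a \emph{wild type}.
\end{enumerate}
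For semisimple $\Phi$ and $\Phi'$, we write $\Phi\approx\Phi'$ if
\[\Phi|_{I_F}\simeq\Phi'|_{I_F},\qquad \det\Phi_\sigma=\det\Phi'_\sigma\ \text{ for all }\sigma,\qquad \Phi_\ban\simeq\Phi'_\ban.\]
Fix a nontrivial character $\psi:F\rightarrow\Fl^\times$. Our first result is on the Galois side.

\begin{mainone}[Theorem \ref{galois}]
There is an integer $B=B(n,q,\ell)$ such that, for semisimple representations $\Phi,\Phi'$ of $\W_F$ of dimension at most $n$, the following are equivalent:
\begin{enumerate}[{(1)}]
\item $\gamma(X,\Phi\otimes\Psi,\psi)=\gamma(X,\Phi'\otimes\Psi,\psi)$ for all irreducible $\Psi$;
\item the same equality holds for all irreducible $\Psi$ of dimension at most $B$;
\item $\Phi\approx\Phi'$.
\end{enumerate}
\end{mainone}

Let $\Phi(\pi)$ be the semisimple representation of $\W_F$ underlying $\C(\pi)$. Our main result is the following; its case $\pi_1=\pi_2$ is (P4).

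\begin{maintwo}[Theorem \ref{main}]
For generic representations $\pi_1,\pi_2$ of $\GL_n(F)$, the following are equivalent:
\begin{enumerate}[{(1)}]
\item for all generic representations $\pi'$ of all the groups $\GL_m(F)$,
\begin{align*}
L(X,\pi_1\times\pi')&=L(X,\C(\pi_2)\otimes\C(\pi')),\\
\gamma(X,\pi_1\times\pi',\psi)&=\gamma(X,\C(\pi_2)\otimes\C(\pi'),\psi),\\
\e(X,\pi_1\times\pi',\psi)&=\e(X,\C(\pi_2)\otimes\C(\pi'),\psi);
\end{align*}
\item $\gamma(X,\pi_1\times\rho,\psi)=\gamma(X,\pi_2\times\rho,\psi)$ for all supercuspidal $\rho$ of $\GL_m(F)$ with $m\leq B$;
\item $\Phi(\pi_1)\approx\Phi(\pi_2)$.
\end{enumerate}
These conditions force $\pi_1$ and $\pi_2$ to have the same inertial supercuspidal support and the same banal part. They force $\pi_1\simeq\pi_2$ if both are cuspidal, or if $\Phi(\pi_1)_\tnb$ has at most one cycle of each wild type, counted with multiplicity. If $\Phi(\pi_1)_\tnb$ has two cycles of the same wild type, infinitely many $\pi_2$ satisfy them.
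\end{maintwo}

In particular, the representations in Moss' example are separated by a twist of higher rank. Theorem \ref{parameters} gives the corresponding classification for all $\C$-parameters, generic or not.

One point of \cite{KM} has to be corrected here. In that paper the tensor product is semisimplified before its $L$-factor is taken. With this convention, (P4) fails for some pairs of banal supercuspidal representations (Example \ref{correction}). We take the $L$-factor of the tensor product itself, and check in Proposition \ref{preservation} that (P4) then holds. The $\gamma$-factors are unaffected.

Finally, we answer the question of uniqueness.

\begin{mainthree}[Theorem \ref{others}]
Consider families of bijections, from irreducible representations of $\GL_n(F)$ to $\C$-parameters of dimension $n$, which satisfy (P1)--(P4).
\begin{enumerate}[{(1)}]
\item For every $F$ and $\ell$, there are infinitely many such families which agree with $\C$ on cuspidal representations and differ pairwise on generic representations.
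\item If $q\neq p$ and $(q-1)/(p-1)$ is a power of $\ell$, there is such a family which differs from $\C$ on supercuspidal representations.
\end{enumerate}
\end{mainthree}

The heart of the proof of Main Theorem 1 is that twisted Gauss sums remain multiplicatively independent modulo $\ell$ (Theorem \ref{gauss}). In characteristic zero, Kloosterman and hypergeometric sheaves were used for related purposes in Yun's appendix to \cite{NZ} and by Rojas-Le\'on \cite{RL}. Modulo $\ell$ there are no characters of $\ell$-power order, so Fourier inversion only recovers a sum of translates of a Kloosterman sum. We separate these translates by their wild ramification at infinity. A theorem of Deligne and Henniart \cite{DH} reduces each wild type to this case, and twists of very small slope then recover the determinants.

We leave two questions open. We do not know the best value of $B$, which cannot be $n-1$ by Moss' example. Outside the cases of Main Theorem 3 (2), we do not know whether (P1)--(P4) determine $\C$ on supercuspidal representations when $\C$ is allowed to vary on both members of a pair.

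\section{General Notations}

We fix compatible square roots of $q$ in $\Ql$ and $\Fl$, and denote reduction modulo $\ell$ by $r_\ell$. For a finite separable extension $E$ of $F$, we write $k_E$ for its residue field, $q_E=|k_E|$, and $e(E/F)$, $f(E/F)$ for the ramification index and residual degree. We write $E_d$ for the unramified extension of $E$ of degree $d$, and $\Fr_E$ for a geometric Frobenius element of $\W_E$; we put $\Fr=\Fr_F$. Characters of $\W_E$ and of $E^\times$ are identified, with $\Fr_E$ corresponding to a uniformizer. The letter $\mu$ is reserved for unramified characters.

Representations of $\W_E$ are finite dimensional. We denote by $\R(E)$ their Grothendieck ring, by $[x:\Psi]$ the multiplicity of an irreducible $\Psi$ in $x\in\R(E)$, and we abbreviate $\Ind_{\W_E}^{\W_F}$ to $\Ind_E^F$. An element of $\R(E)$ is \emph{tame} if $P_E$ acts trivially on all its constituents, and \emph{totally wild} if none of them has a nonzero $P_E$-fixed vector. Every irreducible representation of $\W_E$ lifts to $\Ql$ (see \cite[\S3.3]{KM}), and the lift of a tame or totally wild representation has the same property.

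References to \cite{KM} are to its first arXiv version.

\section{Representations of $\W_F$}

\subsection{Wild types}

Let $\sigma$ be an irreducible representation of $P_F$. Its stabilizer is $\W_E$ for a finite tamely ramified extension $E=E_\sigma$, and $\sigma$ extends to a representation $\tau=\tau_\sigma$ of $\W_E$. In characteristic zero this is \cite[\S1.3]{BH}, where the extension can be chosen with finite image; our case follows by reduction, as $P_F$ is a pro-$p$ group. We fix one $\sigma$ in each $\W_F$-orbit.

The functor $V\mapsto V_\sigma=\Hom_{P_F}(\tau_\sigma,V)$ is exact, and $V_\sigma$ is a tame representation of $\W_{E_\sigma}$. Clifford theory gives, for $x\in\R(F)$,
\begin{equation}\label{clifford}
x=\sum_\sigma\Ind_{E_\sigma}^F(\tau_\sigma\otimes x_\sigma).
\end{equation}
An irreducible $\Psi$ has $\Psi_\sigma\neq0$ for exactly one $\sigma$, its wild type, and $\Psi_\sigma$ is then irreducible. The restriction of $x_\sigma$ to inertia only depends on $x|_{I_F}$. Together with \eqref{clifford} and the Mackey formula, this shows that
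\begin{equation}\label{inertia}
x|_{I_F}=0\quad\Longleftrightarrow\quad x_\sigma|_{I_{E_\sigma}}=0\text{ for all }\sigma.
\end{equation}
Recall also that a tame irreducible representation of $\W_E$ of dimension $d$ is induced from a tame character of $\W_{E_d}$, and restricts to $\W_{E_d}$ as a sum of characters.

\begin{lemma}\label{irreducible}
Let $\Psi$ be irreducible of wild type $\sigma$, and put $f=f(\Psi)=f(E_\sigma/F)\dim\Psi_\sigma$.
\begin{enumerate}[{(1)}]
\item $\Psi|_{I_F}$ is a sum of $f$ distinct irreducible representations, permuted cyclically by $\Fr$. The irreducible representations of $\W_F$ containing one of them are the twists $\mu\Psi$.
\item $\mu\Psi\simeq\Psi$ if and only if $\mu(\Fr)^f=1$.
\item $\Psi$ has a lift to $\Ql$ whose restriction to $I_F$ also has $f$ constituents.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ be a constituent of $\Psi|_{I_F}$, with stabilizer $\W_{F_j}$. As $\W_{F_j}/I_F\simeq\Z$, the representation $\xi$ extends to $\W_{F_j}$, uniquely up to an unramified twist. Induction is a bijection from these extensions to the irreducible representations of $\W_F$ containing $\xi$. This proves (1) and (2) with $j$ in place of $f$.

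Write $E=E_\sigma$ and $\Psi_\sigma=\Ind_{E_d}^E\theta$, so that $\Psi=\Ind_{E_d}^F(\tau\otimes\theta)$. Its restriction to $I_F$ is a sum of $f(E_d/F)=f$ conjugates of $\Ind_{I_E}^{I_F}(\tau\otimes\theta)$, which is irreducible by Clifford theory. Hence $j=f$. The same count applies to the lift obtained by lifting $\tau$ and $\theta$.
\end{proof}

\subsection{Cycles}

For irreducible $\Psi$, let $o(\Psi)$ be the number of its twists by powers of $\nu$. By Lemma \ref{irreducible}, it is the order of $q^{f(\Psi)}$ in $\Fl^\times$. We call $\Psi$ \emph{banal} if $o(\Psi)>1$, and denote its cycle by
\[c(\Psi)=\bigoplus_{k=0}^{o(\Psi)-1}\nu^k\Psi.\]

\begin{definition}\label{approx}
Let $\Phi,\Phi'$ be semisimple and $x=\Phi-\Phi'\in\R(F)$. We write $\Phi\approx\Phi'$ if
\begin{enumerate}[{(a)}]
\item $x|_{I_F}=0$;
\item $\det x_\sigma=\1$ for all $\sigma$;
\item $\nu x=x$.
\end{enumerate}
\end{definition}

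This is the relation of the introduction. Indeed, (c) says that the multiplicities in $\Phi$ and $\Phi'$ differ by a constant on each $\nu$-orbit, which means that $\Phi_\ban\simeq\Phi'_\ban$. When (a) holds, $x_\sigma$ has dimension zero, so (b) does not depend on the choice of $\tau_\sigma$.

\begin{prop}\label{classes}
Let $\Phi$ be semisimple.
\begin{enumerate}[{(1)}]
\item If $\Phi_\tnb$ has at most one cycle of each wild type, counted with multiplicity, then $\Phi'\approx\Phi$ implies $\Phi'\simeq\Phi$. Otherwise the $\approx$-class of $\Phi$ contains infinitely many isomorphism classes.
\item If $\ell^kc(\Psi)\approx\ell^{k'}c(\Psi')$, then $k=k'$ and $c(\Psi)\simeq c(\Psi')$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Psi$ have wild type $\sigma$, and put $f=f(\Psi)$ and $o=o(\Psi)$. By Lemma \ref{irreducible}, we have $c(\mu\Psi)\simeq c(\Psi)$ if and only if $\mu(\Fr)^f\in q^{f\Z}$, that is, $\mu(\Fr)^{fo}=1$. On the other hand, $\det c(\mu\Psi)_\sigma/\det c(\Psi)_\sigma$ is unramified, and its value at $\Fr_{E_\sigma}$ is
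\[\mu(\Fr_{E_\sigma})^{o\dim\Psi_\sigma}=\mu(\Fr)^{fo}.\]
Hence $c\mapsto\det c_\sigma(\Fr_{E_\sigma})$ is a bijection from the set of cycles $c(\mu\Psi)$ onto $\Fl^\times$.

If $\Phi'\approx\Phi$, then the parts of $\Phi_\tnb$ and $\Phi'_\tnb$ of wild type $\sigma$ satisfy (a) and (b). If the first is zero, so is the second. If the first is $c(\Psi)$, then (a) and Lemma \ref{irreducible} show that the second is a single cycle $c(\mu\Psi)$, and (b) gives $c(\mu\Psi)\simeq c(\Psi)$. If instead $\Phi$ has a summand $c(\Psi_1)\oplus c(\Psi_2)$ of one wild type, we can twist the two cycles so as to multiply their determinants by $t$ and $t^{-1}$, for any $t\in\Fl^\times$. This proves (1).

In (2), condition (a) gives $\Psi'\simeq\mu\Psi$ and $k=k'$. Then (b) reads $\mu(\Fr)^{fo\ell^k}=1$, so $\mu(\Fr)^{fo}=1$ because we are in characteristic $\ell$.
\end{proof}

\subsection{Two lemmas on tensor products}

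The trivial character may occur in $\Psi\otimes\Psi'$ without being a subrepresentation. The next lemma replaces the orthogonality relations. It rests on Fong's classical description of the projective cover of the trivial module of a solvable group, and we include the short argument.

\begin{lemma}\label{positive}
If $z\in\R(F)$ and $[z\otimes z^\vee:\1]=0$, then $z=0$.
\end{lemma}
\begin{proof}
Every element of $\GL_n(\Fl)$ has finite order, so $z$ comes from a finite quotient $\Gamma$ of $\W_F$. This group is solvable; let $H$ be a Hall $\ell'$-subgroup.

We claim that $V^H=0$ for every nontrivial irreducible representation $V$ of $\Gamma$. We may suppose $V$ faithful. A minimal normal subgroup $N$ has prime power order, and $V^N=0$ as it is a proper subrepresentation. So $N$ is not an $\ell$-group, hence $N\subseteq H$, and the claim follows.

As taking $H$-invariants is exact, $[V:\1]=\dim V^H$ for all representations $V$ of $\Gamma$. Therefore $[z\otimes z^\vee:\1]$ is the sum of the squares of the multiplicities in $z|_H$, and $z|_H=0$. By Hall's theorem every $\ell$-regular element is conjugate into $H$. So the Brauer character of $z$ vanishes.
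\end{proof}

For $v>0$, let $G^v\subseteq P_F$ be the ramification subgroup of $\W_F$ in the upper numbering. For a representation $V$ of $P_F$, put
\[s(V)=\int_0^\infty(\dim V-\dim V^{G^v})\,dv.\]
This is additive and invariant under $\W_F$-conjugation. If $E/F$ is tamely ramified, the Swan conductor of a representation $V$ of $\W_E$ is $\Sw_E(V)=e(E/F)s(V)$, and it is an integer.

\begin{lemma}\label{slope}
Let $\Sigma$ be the set of wild types of the irreducible representations of dimension at most $n$, and let $\sigma\in\Sigma$. There is $Y\in\R(F)$ of dimension zero, whose constituents have dimension at most $n(n^2+2)$, such that for $\sigma'\in\Sigma$
\[\Sw_{E_{\sigma'}}(\tau_{\sigma'}\otimes Y)=\begin{cases}1&\text{if }\sigma'=\sigma,\\0&\text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
Put $E=E_\sigma$ and $e=e(E/F)$. Choose $m\in\{n^2+1,n^2+2\}$ prime to $p$, a totally ramified extension $M/E$ of degree $m$, and a character $\eta$ of $\W_M$ with Swan conductor $1$. Then $u=\Ind_M^E\eta$ satisfies $s(u)=1/e$, and $G^v$ acts trivially on $u$ for $v>1/m$. We take
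\[Y=\Ind_E^F(\tau_\sigma^\vee\otimes(u-m\1)).\]
The bound on the constituents holds because $[E:F]\dim\sigma\leq n$.

Let $Z$ be a nontrivial irreducible constituent of ${}^g\sigma'\otimes\sigma^\vee$, with $g\in\W_F$. It occurs in a totally wild irreducible representation $\Theta$ of $\W_F$ of dimension at most $n^2$. Each $\Theta^{G^v}$ is $0$ or $\Theta$, and $\Sw_F(\Theta)\geq1$. So $Z^{G^v}=0$ for $v<1/n^2$. It follows that
\[\dim(Z\otimes u)^{G^v}=m\dim Z^{G^v}\quad\text{for all }v>0.\]
This is clear for $v>1/m$. For $v\leq1/m$ both sides vanish, since $G^v$ contains $G^{v'}$ for $1/m<v'<1/n^2$. Thus $s(Z\otimes(u-m\1))=0$, whereas $s(u-m\1)=1/e$. The Mackey formula now gives
\[s(\sigma'\otimes Y)=\sum_{g\in\W_E\backslash\W_F}s({}^g\sigma'\otimes\sigma^\vee\otimes(u-m\1))=\frac1e\,\#\{g\in\W_E\backslash\W_F:{}^g\sigma'\simeq\sigma\},\]
and the lemma follows.
\end{proof}

\section{Gauss sums modulo $\ell$}

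In this section $k$ is a finite field of characteristic $p$, $k_d$ is its extension of degree $d$, and $\psi:k\rightarrow\Fl^\times$ is a nontrivial character. We view characters of $k$ and $k^\times$ as characters of $k_d$ and $k_d^\times$ through the trace and the norm. For $\theta:k_d^\times\rightarrow\Fl^\times$, put
\[G_d(\theta)=-\sum_{t\in k_d^\times}\theta^{-1}(t)\psi(t).\]

\subsection{Kloosterman sheaves}

Let $\chi=(\chi_1,\dots,\chi_r)$ be characters of $k^\times$, with $r\geq1$. For $t\in k_d^\times$, put
\[\Kl_d(\chi;t)=(-1)^{r-1}\sum_{\substack{t_1,\dots,t_r\in k_d^\times\\ t_1\cdots t_r=t}}\ \prod_{i=1}^r\chi_i^{-1}(t_i)\psi(t_i),\]
so that
\begin{equation}\label{mellin}
\sum_{t\in k_d^\times}\theta^{-1}(t)\Kl_d(\chi;t)=-\prod_{i=1}^rG_d(\chi_i\theta).
\end{equation}
There is a lisse $\Fl$-sheaf $\mathcal K(\chi)$ of rank $r$ on $\mathbb G_{m,k}$, with finite monodromy, such that:
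\begin{enumerate}[{(K1)}]
\item the trace of Frobenius at $t\in k_d^\times$ is $\Kl_d(\chi;t)$;
\item it is tame at $0$, and the semisimplification of its local monodromy there is that of the sum of the Kummer sheaves $\mathcal L_{\chi_i^{-1}}$;
\item it is totally wild at $\infty$, with Swan conductor $1$.
\end{enumerate}
Indeed, for the Teichm\"uller lifts of $\psi$ and the $\chi_i$, Katz \cite[Theorems 4.1.1 and 7.4.1]{Katz} constructs a lisse sheaf with these properties, which is free over the ring of integers of a finite extension of $\mathbb Q_\ell$. We take its reduction. Property (K3) is preserved because wild inertia is a pro-$p$ group.

For $a\in k^\times$, let $[a]$ denote the automorphism $t\mapsto at$ of $\mathbb G_{m,k}$. The sheaf $[a]^*\mathcal K(\chi)$ again satisfies (K2) and (K3). The following lemma is a standard consequence of (K3), see \cite[\S4.1]{Katz}. We check that it holds for translations of $\ell$-power order in characteristic $\ell$.

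\begin{lemma}\label{translates}
The sheaves $[a]^*\mathcal K(\chi)$, for $a\in k^\times$, are geometrically irreducible and pairwise geometrically non-isomorphic.
\end{lemma}
\begin{proof}
Let $V$ be the representation of the inertia group $I_\infty$ of $\overline k((1/t))$ given by $\mathcal K(\chi)$. Swan conductors of $\Fl$-representations are integers \cite[1.9]{Katz}. By (K3) each constituent of $V$ has positive Swan conductor, so $V$ is irreducible.

Suppose that $[a]^*V\simeq V$, where $a$ has order $h$. The inertia group $J$ of $\overline k((1/t^h))$ contains $I_\infty$ with cyclic quotient of order $h$, generated by an element $j$ inducing $t\mapsto at$. Let $T$ intertwine $V$ with its conjugate by $j$. By Schur's lemma $T^h$ is a scalar multiple of $V(j^h)$, and we can rescale $T$ to make them equal. So $V$ extends to a representation $V'$ of $J$. As $h$ is prime to $p$, we have $1=\Sw(V)=h\Sw(V')$. Hence $h=1$.
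\end{proof}

\subsection{Independence of twisted Gauss sums}

\begin{thm}\label{gauss}
There is an integer $d=d(k,n,\ell)\geq1$ with the following property. Let $\chi_1,\dots,\chi_r$ and $\chi'_1,\dots,\chi'_s$ be characters of $k^\times$, with $0\leq r,s\leq n$. Suppose that, for some $\psi$, some $a\in k^\times$ and some $c\in\Fl^\times$,
\begin{equation}\label{relation}
\prod_{i=1}^rG_d(\chi_i\theta)=c\,\theta(a)\prod_{j=1}^sG_d(\chi'_j\theta)\quad\text{for all }\theta:k_d^\times\rightarrow\Fl^\times.
\end{equation}
Then the multisets $\{\chi_i\}$ and $\{\chi'_j\}$ are equal.
\end{thm}
\begin{proof}
There are finitely many data $(\psi,\chi,\chi',a)$. So we fix one, and show that the conclusion holds as soon as \eqref{relation} holds for one sufficiently large $d\equiv1\pmod{\ell(\ell-1)}$, whatever $c$ is. Adding the trivial character to both lists, we may suppose $r,s\geq1$.

For such a $d$, we have $(|k|^d-1)/(|k|-1)\equiv1\pmod\ell$. Hence the Sylow $\ell$-subgroup $S$ of $k^\times$ is also that of $k_d^\times$. The characters $\theta$ are those of $k_d^\times/S$, and they span the space of $\Fl$-valued functions on this group. By \eqref{mellin} and \eqref{relation}, they are all orthogonal to $t\mapsto\Kl_d(\chi;t)-c\Kl_d(\chi';at)$. Therefore
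\begin{equation}\label{sums}
\sum_{\zeta\in S}\Kl_d(\chi;\zeta t)=c\sum_{\zeta\in S}\Kl_d(\chi';a\zeta t)\quad\text{for all }t\in k_d^\times.
\end{equation}

Let $V_\zeta$ and $V'_\zeta$ be the representations of $\pi_1(\mathbb G_{m,k})$ given by $[\zeta]^*\mathcal K(\chi)$ and $[a\zeta]^*\mathcal K(\chi')$. Let $\Gamma$ be a finite quotient through which they all factor, and $\Gamma^0$ the image of the geometric fundamental group. These groups do not depend on $d$. The Frobenius elements of the points of $k_d^\times$ lie in one coset $\Gamma^0g_d$. By the Chebotarev theorem \cite[\S9.7]{KS}, when $d$ is large every element of this coset is conjugate to one of them. So \eqref{sums} and (K1) give
\begin{equation}\label{traces}
\sum_{\zeta\in S}\Tr V_\zeta(gg_d)=c\sum_{\zeta\in S}\Tr V'_\zeta(gg_d)
\end{equation}
for all $g\in\Gamma^0$, and then by linearity for all $g\in\Fl[\Gamma^0]$.

By Lemma \ref{translates}, all these representations are irreducible on $\Gamma^0$, and $V_1$ is not isomorphic there to $V_\zeta$ for $\zeta\neq1$. Suppose that it is isomorphic to no $V'_\zeta$ either. By the density theorem, there is $g\in\Fl[\Gamma^0]$ which kills all the other representations, and such that $V_1(gg_d)$ is a projector of rank one. Then \eqref{traces} reads $1=0$.

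Hence $\mathcal K(\chi)$ is geometrically isomorphic to a translate of $\mathcal K(\chi')$. Distinct characters of $k^\times$ give distinct characters of the inertia group at $0$, so (K2) ends the proof.
\end{proof}

\section{Local constants of representations of $\W_F$}

\subsection{Definition and basic properties}

Let $n(\psi)$ be the largest integer $j$ such that $\psi$ is trivial on the elements of valuation at least $-j$. For $x\in\R(F)$, put
\[b_F(x)=\Sw_F(x)+(n(\psi)+1)\dim x.\]
Over an extension $E$ we use $\psi_E=\psi\circ\Tr_{E/F}$, and define $b_E$ accordingly.

We use Deligne's homomorphism $\e_0(\,\cdot\,,\psi):\R(F)\rightarrow\Fl^\times$, for the self-dual measure \cite[\S\S5--6]{De}. It is compatible with $r_\ell$, and in characteristic zero $\e_0(V,\psi)=\e(V,\psi)\det(-\Fr\mid V^{I_F})$. It has the following properties, over any base field.
\begin{enumerate}[{(E1)}]
\item There is $\lambda\in\Fl^\times$ such that $\e_0(\Ind_E^Fx,\psi)=\lambda^{\dim x}\e_0(x,\psi_E)$ for all $x\in\R(E)$.
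\item For $a\in F^\times$, $\e_0(x,\psi(a\,\cdot))=\det x(a)\,|a|^{-\dim x/2}\,\e_0(x,\psi)$.
\item $\e_0(\mu x,\psi)=\mu(\Fr)^{b_F(x)}\e_0(x,\psi)$.
\item If $n(\psi)=-1$ and $\theta$ is a tame character, possibly unramified, then
\[\e_0(\theta,\psi)=q^{-1/2}\sum_{t\in k_F^\times}\theta^{-1}(t)\psi(t).\]
\item If $w$ is totally wild, there is $a\in F^\times$ such that $\e_0(w\otimes y,\psi)=\e_0(w,\psi)^{\dim y}\det y(a)$ for all tame $y$.
\end{enumerate}
In characteristic zero the first four are in \cite{De}, and the last is a special case of \cite[Th\'eor\`eme 4.6]{DH}. They follow modulo $\ell$ by lifting irreducible representations.

The $\gamma$-factor of \cite[\S5.1]{KM} only depends on the class in $\R(F)$, and it is given by
\begin{equation}\label{gamma}
\gamma(X,x,\psi)=\e_0(x,\psi)\,X^{b_F(x)}\prod_\mu\left(\frac{\mu(\Fr)X-1}{\mu(\Fr)X-q^{-1}}\right)^{[x:\mu]}.
\end{equation}
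Indeed, both sides are multiplicative in $x$. For a ramified irreducible representation both are its $\e$-factor, and for an unramified character both are the reduction of Tate's $\gamma$-factor.

\begin{lemma}\label{trivial}
We have $\gamma(X,x,\psi)=1$ if and only if $\e_0(x,\psi)=1$, $b_F(x)=0$, and $[x:\mu]=[x:\nu\mu]$ for all $\mu$.
\end{lemma}
\begin{proof}
The product over $\mu$ in \eqref{gamma} takes the value $1$ at $X=\infty$, is a unit at $X=0$, and has order $[x:\mu]-[x:\nu\mu]$ at $X=\mu(\Fr)^{-1}$.
\end{proof}

Choose a character $\psi_1$ of $E$ with $n(\psi_1)=-1$. For tame $y\in\R(E)$, put
\[G(y)=(-q_E^{1/2})^{\dim y}\e_0(y,\psi_1).\]
By (E4), $G(\mu)=1$ for all $\mu$, so $G(\Ind_{E_d}^E\1)=1$. Applying (E1) and (E4) to $\theta-\1$, we obtain for every tame character $\theta$ of $E_d^\times$
\begin{equation}\label{tame}
G(\Ind_{E_d}^E\theta)=-\sum_{t\in k_{E_d}^\times}\theta^{-1}(t)\,\psi_1(\Tr_{k_{E_d}/k_E}t).
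\end{equation}

\begin{lemma}\label{inertiatrivial}
Suppose that $x|_{I_F}=0$. Then each $\det x_\sigma$ is unramified, and for all $Y\in\R(F)$,
\[\e_0(x\otimes Y,\psi)=\prod_\sigma\det x_\sigma(\Fr_{E_\sigma})^{\,b_{E_\sigma}(\tau_\sigma\otimes Y)}.\]
\end{lemma}
\begin{proof}
Fix $\sigma$, and put $E=E_\sigma$ and $z=\tau_\sigma\otimes Y\in\R(E)$. By \eqref{inertia}, and Lemma \ref{irreducible} over $E$, the element $x_\sigma$ is a $\Z$-linear combination of differences $t=\mu y-y$ with $y$ tame. For such a difference, $\det t=\mu^{\dim y}$ and $b_E(y\otimes z)=b_E(z)\dim y$. So (E3) gives $\e_0(t\otimes z,\psi_E)=\det t(\Fr_E)^{b_E(z)}$, and the same formula follows for $x_\sigma$. As $\dim x_\sigma=0$, we conclude by \eqref{clifford} and (E1).
\end{proof}

\subsection{The converse theorem}

Let $d_0$ be the largest of the integers $d(k,n,\ell)$ of Theorem \ref{gauss}, for $k$ of cardinality $q^{f\cdot n!}$ with $1\leq f\leq n$. We put
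\[B(n,q,\ell)=\max\{n\cdot n!\cdot d_0,\ n(n^2+2)\}.\]

\begin{thm}\label{galois}
Let $\Phi,\Phi'$ be semisimple of dimension at most $n$, and $x=\Phi-\Phi'$. If $\Phi\approx\Phi'$, then $\gamma(X,x\otimes Y,\psi)=1$ for all $Y\in\R(F)$. Conversely, if this equality holds for all irreducible $Y$ of dimension at most $B(n,q,\ell)$, then $\Phi\approx\Phi'$.
\end{thm}
\begin{proof}
Suppose that $\Phi\approx\Phi'$. Then $\e_0(x\otimes Y,\psi)=1$ by Lemma \ref{inertiatrivial}. We have $b_F(x\otimes Y)=0$ because $b_F$ only depends on the restriction to $I_F$, and $x\otimes Y$ is fixed by $\nu$. Lemma \ref{trivial} gives the first assertion.

Now assume the hypothesis of the converse. By Lemma \ref{trivial}, whenever the constituents of $Y$ have dimension at most $B(n,q,\ell)$, we have
\begin{equation}\label{hypothesis}
\e_0(x\otimes Y,\psi)=1\quad\text{and}\quad[x\otimes Y:\1]=[\nu x\otimes Y:\1].
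\end{equation}
We check the three conditions of Definition \ref{approx} in turn.

\emph{Condition (a).} Let $\sigma$ occur in $\Phi\oplus\Phi'$, and put $E=E_\sigma$, $\tau=\tau_\sigma$. The $P_F$-fixed part of $x|_{\W_E}\otimes\tau^\vee$ is $x_\sigma$, so
\[x|_{\W_E}\otimes\tau^\vee=x_\sigma+w\quad\text{with $w$ totally wild.}\]
Put $E'=E_{n!}$ and $k=k_{E'}$. In $\R(E')$, the restrictions of $\Phi_\sigma$ and $\Phi'_\sigma$ are sums of at most $n$ tame characters, say $\sum_i\chi_i$ and $\sum_j\chi'_j$. Let $d=d(k,n,\ell)$ and $K=E'_d$, and fix a uniformizer $\varpi$ of $E$. We extend each character $\theta$ of $k_d^\times$ to the tame character of $K^\times$ with $\theta(\varpi)=1$, and put
\[y_\theta=\Ind_K^E\theta,\qquad Y_\theta=\Ind_E^F(\tau^\vee\otimes y_\theta).\]
Then $\dim Y_\theta\leq n\cdot n!\cdot d$, and $x\otimes Y_\theta=\Ind_E^F((x_\sigma+w)\otimes y_\theta)$.

The dimension of $y_\theta$ does not depend on $\theta$. So \eqref{hypothesis} and (E1) show that
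\[\e_0(x_\sigma\otimes y_\theta,\psi_E)\,\e_0(w\otimes y_\theta,\psi_E)\]
does not depend on $\theta$. We apply (E5) to the second factor. In the first we pass from $\psi_E$ to $\psi_1$ by (E2), using $\det(x_\sigma\otimes y_\theta)=(\det x_\sigma)^{\dim y_\theta}(\det y_\theta)^{\dim x_\sigma}$. We obtain $c_0\in\Fl^\times$ and $a_0\in E^\times$, independent of $\theta$, such that
\[G(x_\sigma\otimes y_\theta)=c_0\det y_\theta(a_0).\]
Now $\det y_\theta$ is the product of $\theta|_{E^\times}$ with a character independent of $\theta$. The right hand side is thus $c\,\theta(a)$, where $c$ is independent of $\theta$ and $a\in k^\times$ is the residue of the unit in $a_0\varpi^\Z$. On the left, $x_\sigma\otimes y_\theta=\Ind_K^E(\sum_i\chi_i\theta-\sum_j\chi'_j\theta)$. By \eqref{tame}, we arrive at the relation \eqref{relation} for the characters of $k^\times$ defined by the $\chi_i$ and the $\chi'_j$.

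By Theorem \ref{gauss}, these two multisets of characters are equal. As $I_{E'}=I_E$, this says that $x_\sigma|_{I_E}=0$. This holds for all $\sigma$, so $x|_{I_F}=0$ by \eqref{inertia}.

\emph{Condition (b).} Let $\sigma$ occur in $\Phi\oplus\Phi'$, and take $Y$ as in Lemma \ref{slope}. As $\dim Y=0$, the exponents in Lemma \ref{inertiatrivial} are the Swan conductors computed in Lemma \ref{slope}. Hence
\[1=\e_0(x\otimes Y,\psi)=\det x_\sigma(\Fr_{E_\sigma}),\]
and the unramified character $\det x_\sigma$ is trivial.

\emph{Condition (c).} Put $z=\nu x-x$. The constituents of $z^\vee$ have dimension at most $n$, so \eqref{hypothesis} gives $[z\otimes z^\vee:\1]=0$. By Lemma \ref{positive}, $z=0$.
\end{proof}

\section{The $\C$-correspondence and local constants}

\subsection{$\C$-parameters}

We recall what we need from \cite[\S4 and \S6.3]{KM}. A Deligne representation is a pair $(\Phi,U)$ with $U\in\Hom_{\W_F}(\nu\Phi,\Phi)$. Those with $\Phi$ semisimple are considered up to rescaling $U$ on each indecomposable summand. The segment $[a,b]$ is $\nu^a\oplus\dots\oplus\nu^b$, with the nilpotent operator which shifts each term to the next. The class $C(\Z_\Psi)$ consists of $c(\Psi)$ with an invertible operator.

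A \emph{$\C$-parameter} $A$ is the direct sum of:
\begin{itemize}
\item a part $A_\nil$, which is a sum of terms $[0,r-1]\otimes\Psi$, and which has no summand of the form $[0,r-1]\otimes c(\Psi)$ with zero operator on $c(\Psi)$; in particular the $\Psi$ occurring are banal;
\item a sum of terms $[0,r-1]\otimes C(\Z_\Psi)$, on which $U$ is invertible.
\end{itemize}
We write $\Phi_A$ for the underlying semisimple representation.

\begin{definition}\label{pairs}
Let $A,D$ be $\C$-parameters. Choose representatives $(\Phi_A,U)$ and $(\Phi_D,U')$ such that no nonzero eigenvalue of $U$ is an eigenvalue of $-U'$; this can be arranged by rescaling $U'$. Let $N\subseteq\Phi_A\otimes\Phi_D$ be the kernel of $U\otimes\Id+\Id\otimes U'$. We put
\begin{align*}
L(X,A\otimes D)&=\det(\Id-X\Fr\mid N^{I_F})^{-1},\\
\gamma(X,A\otimes D,\psi)&=\gamma(X,\Phi_A\otimes\Phi_D,\psi),\\
\e(X,A\otimes D,\psi)&=\gamma(X,A\otimes D,\psi)\,\frac{L(X,A\otimes D)}{L(q^{-1}X^{-1},A^\vee\otimes D^\vee)}.
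\end{align*}
\end{definition}

These are the definitions of \cite{KM}, except that we do not semisimplify the tensor product. The condition on eigenvalues implies that $N\subseteq A_\nil\otimes D_\nil$. So
\[L(X,A\otimes D)=L(X,A_\nil\otimes D_\nil),\]
which is independent of the choices, and is multiplicative in the summands of $A_\nil$ and $D_\nil$.

\begin{lemma}\label{Lformula}
Let $\Psi,\Psi'$ be banal and irreducible. Then $L(X,\Psi\otimes\Psi')=(1-(\mu(\Fr)X)^{f(\Psi)})^{-1}$ if $\Psi'\simeq\mu\Psi^\vee$, and $L(X,\Psi\otimes\Psi')=1$ if there is no such $\mu$. Moreover
\[L\big(X,([0,r-1]\otimes\Psi)\otimes([0,s-1]\otimes\Psi')\big)=\prod_{k=\max(r,s)-1}^{r+s-2}L(X,\nu^k\Psi\otimes\Psi').\]
\end{lemma}
\begin{proof}
We have $(\Psi\otimes\Psi')^{I_F}=\Hom_{I_F}(\Psi^\vee,\Psi')$, which by Lemma \ref{irreducible} vanishes unless $\Psi'\simeq\mu\Psi^\vee$. The space $\End_{I_F}(\Psi^\vee)$ has a basis of $f(\Psi)$ projectors, permuted cyclically by $\Fr$. This gives the first assertion.

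For the second, identify $[0,r-1]\otimes[0,s-1]$ with $\Fl[u,v]/(u^r,v^s)$, where $\W_F$ acts by $\nu^k$ in degree $k$ and the operator is multiplication by $u+v$. The cokernel has dimension one in each degree $0,\dots,\min(r,s)-1$, and zero in the others. The product pairs degree $k$ perfectly with degree $r+s-2-k$, and makes the kernel dual to the cokernel. So the kernel is the sum of the $\nu^k$ in the stated range.
\end{proof}

We can now classify all $\C$-parameters by their local factors. The way in which $L$-factors recover the segments follows Henniart \cite{H02}.

\begin{thm}\label{parameters}
For $\C$-parameters $A,A'$, the following are equivalent:
\begin{enumerate}[{(1)}]
\item $A\otimes D$ and $A'\otimes D$ have the same $L$, $\gamma$ and $\e$-factors for all $\C$-parameters $D$;
\item $\Phi_A\approx\Phi_{A'}$ and $A_\nil\simeq A'_\nil$.
\end{enumerate}
\end{thm}
\begin{proof}
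That (2) implies (1) follows from Theorem \ref{galois} and Definition \ref{pairs}. Assume (1). Every irreducible representation underlies a $\C$-parameter, so $\Phi_A\approx\Phi_{A'}$ by Theorem \ref{galois}.

Fix a banal $\Psi$, put $f=f(\Psi)$, and let $D_s=[1-s,0]\otimes\Psi^\vee$, with $D_0=0$. Let $m(\mu\Psi,r)$ be the multiplicity of $[1-r,0]\otimes\mu\Psi$ in $A_\nil$. By Lemma \ref{Lformula}, for $s\geq1$,
\[\frac{L(X,A\otimes D_{s-1})}{L(X,A\otimes D_s)}=\prod_{\mu\Psi}\ \prod_{r\geq s}\big(1-(q^{s-1}\mu(\Fr)X)^f\big)^{m(\mu\Psi,r)},\]
where $\mu\Psi$ runs over the distinct unramified twists of $\Psi$. By Lemma \ref{irreducible} (2), distinct twists give coprime polynomials. So the $L$-factors determine $\sum_{r\geq s}m(\mu\Psi,r)$ for all $s$, and hence $A_\nil$.
\end{proof}

\subsection{Preservation of local constants and its converse}

We use the following known facts about generic representations.
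\begin{enumerate}[{(G1)}]
\item The representation $\Phi(\pi)=\Phi_{\C(\pi)}$ corresponds to the supercuspidal support of $\pi$, and $\pi\mapsto\Phi(\pi)$ is a bijection from generic representations of $\GL_n(F)$ to semisimple representations of dimension $n$. Supercuspidal representations correspond to irreducible ones, compatibly with lifting to $\Ql$ \cite{V01}. If $\pi$ is cuspidal, it is generic, and $\Phi(\pi)$ is either irreducible and banal or of the form $\ell^kc(\Psi)$ \cite[\S6.2]{KM}.
\item A generic $\pi$ is a product $\pi_\ban\times\pi_\tnb$, where the banal part $\pi_\ban$ is a product of generic representations attached to segments $(\rho_i,\dots,\nu^{r_i-1}\rho_i)$, with $\rho_i$ banal supercuspidal. We have $\Phi(\pi_\ban)=\Phi(\pi)_\ban$ and $\C(\pi)_\nil=\C(\pi_\ban)=\bigoplus_i[0,r_i-1]\otimes\Phi(\rho_i)$ \cite[\S6.1 and \S6.3]{KM}.
\item For generic $\pi,\pi'$, we have $\gamma(X,\pi\times\pi',\psi)=\gamma(X,\Phi(\pi)\otimes\Phi(\pi'),\psi)$ \cite[\S6.4]{KM}. This is proved there by reduction from characteristic zero, independently of the statement on $L$-factors.
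\item If $\pi'_\ban$ has the data $(\rho'_j,s_j)$, then by \cite[Theorems 4.12, 4.19 and Corollary 4.20]{KM17}
\[L(X,\pi\times\pi')=\prod_{i,j}\ \prod_{k=\max(r_i,s_j)-1}^{r_i+s_j-2}L(X,\nu^k\rho_i\times\rho'_j).\]
For banal supercuspidal $\rho,\rho'$, the factor $L(X,\rho\times\rho')$ is $1$ unless $\rho'\simeq\mu\rho^\vee$, in which case it is the reduction of the $L$-factor of any cuspidal lifts \cite[Theorem 4.9]{KM17}.
\end{enumerate}

The next proposition is the preservation theorem of \cite{KM}, with Definition \ref{pairs}. Only the supercuspidal step of their proof changes.

\begin{prop}\label{preservation}
For generic $\pi,\pi'$, the $L$, $\gamma$ and $\e$-factors of $\pi\times\pi'$ are those of $\C(\pi)\otimes\C(\pi')$.
\end{prop}
\begin{proof}
For $\gamma$ this is (G3). For $L$, by (G2), (G4) and Lemma \ref{Lformula}, it is enough to treat a pair $(\rho,\mu\rho^\vee)$ with $\rho$ banal supercuspidal. Let $\widetilde\Psi$ be the lift of $\Psi=\Phi(\rho)$ given by Lemma \ref{irreducible} (3), and let $\widetilde\mu$ be an unramified lift of $\mu$. By (G1), (G4) and the $\ell$-adic correspondence,
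\[L(X,\rho\times\mu\rho^\vee)=r_\ell\big(L(X,\widetilde\Psi\otimes\widetilde\mu\widetilde\Psi^\vee)\big)=r_\ell\big((1-(\widetilde\mu(\Fr)X)^{f(\Psi)})^{-1}\big)=L(X,\Psi\otimes\mu\Psi^\vee).\]
On both sides $\e$ is obtained from $\gamma$ and $L$ by the same formula, and $\C$ commutes with duals.
\end{proof}

\begin{ex}\label{correction}
The proposition fails if the tensor product is semisimplified. Take $\ell=3$ and $q\equiv2\pmod3$. Let $M$ be generated over $F$ by a cube root of a uniformizer, let $\eta$ be a character of $\W_M$ with Swan conductor $1$, and put $\Psi=\Ind_M^F\eta$. This representation is totally wild with Swan conductor $1$, so it is irreducible on $I_F$. Thus $f(\Psi)=1$ and $o(\Psi)=2$, and the corresponding banal supercuspidal representation $\rho$ of $\GL_3(F)$ has
\[L(X,\rho\times\rho^\vee)=(1-X)^{-1}.\]
On the other hand, $\Psi\otimes\Psi^\vee=\Ind_M^F(\eta\otimes\Psi^\vee)$ has $\Ind_M^F\1$ as a subquotient. The Galois closure of $M/F$ has group $S_3$, whose sign character is $\nu$. In characteristic $3$, the permutation representation of $S_3$ has constituents $\1,\nu,\1$. So the inverse of the $L$-factor of the semisimplification of $\Psi\otimes\Psi^\vee$ is divisible by $(1-X)^2(1+X)$. The assertion of \cite{KM} which fails here is the second one in the last proposition of its Section 3.4.
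\end{ex}

We come to the main result.

\begin{thm}\label{main}
For generic representations $\pi_1,\pi_2$ of $\GL_n(F)$, the following are equivalent:
\begin{enumerate}[{(1)}]
\item for all generic $\pi'$, the $L$, $\gamma$ and $\e$-factors of $\pi_1\times\pi'$ are those of $\C(\pi_2)\otimes\C(\pi')$;
\item $\gamma(X,\pi_1\times\rho,\psi)=\gamma(X,\pi_2\times\rho,\psi)$ for all supercuspidal $\rho$ of $\GL_m(F)$ with $m\leq B(n,q,\ell)$;
\item $\Phi(\pi_1)\approx\Phi(\pi_2)$.
\end{enumerate}
When they hold, $\pi_1$ and $\pi_2$ have the same inertial supercuspidal support and the same banal part, and they are isomorphic if both are cuspidal. For fixed $\pi_1$, the only solution is $\pi_2\simeq\pi_1$ if $\Phi(\pi_1)_\tnb$ has at most one cycle of each wild type, counted with multiplicity. Otherwise there are infinitely many solutions.
\end{thm}
\begin{proof}
By (G3), (1) implies (2). By (G1), (G3) and Theorem \ref{galois}, (2) implies (3).

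Assume (3). By (G2), the banal parts of $\pi_1$ and $\pi_2$ have the same supercuspidal support. Being generic, they are isomorphic, so $\C(\pi_1)_\nil\simeq\C(\pi_2)_\nil$. Theorem \ref{parameters} and Proposition \ref{preservation} now give (1).

By Lemma \ref{irreducible} (1), the isomorphism $\Phi(\pi_1)|_{I_F}\simeq\Phi(\pi_2)|_{I_F}$ means that the irreducible summands agree up to unramified twists. This is the equality of the inertial supercuspidal supports. The last assertion follows from (G1) and Proposition \ref{classes} (1). It covers the case where $\pi_1$ or $\pi_2$ is a banal cuspidal representation, and the remaining cuspidal case is Proposition \ref{classes} (2).
\end{proof}

\subsection{Other correspondences}

Let $\alpha$ be a dimension preserving permutation of the $\C$-parameters. We call it \emph{admissible} if it commutes with twists by characters and with duals, preserves determinants, and if $\alpha(A)\otimes\alpha(D)$ has the same $L$ and $\gamma$-factors as $A\otimes D$ for all $A,D$. It then preserves $\e$-factors too. Since $\C$ satisfies (P1)--(P3) by \cite{KM}, and (P4) by Proposition \ref{preservation}, so does $\alpha\circ\C$. Main Theorem 3 is therefore a consequence of the following.

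\begin{thm}\label{others}
\begin{enumerate}[{(1)}]
\item There is an admissible $\alpha$ which fixes the parameters of all cuspidal representations, and whose powers are pairwise distinct on the parameters of generic representations.
\item If $q\neq p$ and $(q-1)/(p-1)$ is a power of $\ell$, there is an admissible $\alpha$ which moves the parameter of a supercuspidal representation of $\GL_d(F)$ for every large $d$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $h$ be the order of $\nu$. For a character $\chi$ and an unramified character $\mu$, put
\[A(\chi,\mu)=C(\Z_{\chi\mu})\oplus C(\Z_{\chi\mu^{-1}}).\]
We set $\alpha(A(\chi,\mu))=A(\chi,\mu^\ell)$, and let $\alpha$ fix all other parameters.

Put $u=\chi(\Fr)^h$ and $v=\mu(\Fr)^h$. To give $A(\chi,\mu)$ is to give $\chi|_{I_F}$ and the multiset $\{uv,uv^{-1}\}$. This multiset determines $(u,v)$ up to the operations $(u,v)\mapsto(-u,-v)$ and $(u,v)\mapsto(u,v^{-1})$. The bijection $(u,v)\mapsto(u,v^\ell)$ commutes with both, so $\alpha$ is a well defined permutation. It clearly commutes with twists and duals, and preserves determinants.

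The representations underlying $A(\chi,\mu)$ and $A(\chi,\mu^\ell)$ are sums of cycles, with the same restriction to $I_F$ and the same determinant. Their only wild type is $\sigma=\chi|_{P_F}$, for which $E_\sigma=F$. So they are related by $\approx$. The nilpotent parts are zero, and Theorem \ref{parameters}, applied in each variable, shows that $\alpha$ is admissible.

If $v=\pm1$, then $A(\chi,\mu)$ is fixed. Otherwise its two cycles are distinct. It is then the parameter of a generic representation, since $\C$ is additive over distinct lines, and this representation is not cuspidal by (G1). Finally, for $j\geq1$ there is $v$ with $v^{\ell^j}\neq v^{\pm1}$, so $\alpha^j$ moves such a parameter.

(2) The formula $\beta(t\,\Fr^j)=t^p\Fr^j$, for $t\in I_F/P_F$, defines an automorphism of $\W_F/P_F$. For tame $y$, let $y^\beta$ be its pullback. The restriction to $I_F$ of a tame character of $\W_F$ has order prime to $\ell$ and dividing $q-1$. By our hypothesis this order divides $p-1$. So $\beta$ fixes all tame characters, and in particular $\det y^\beta=\det y$.

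Choose $\psi_1$ so that the character it defines on $k_F$ factors through the trace to $\mathbb F_p$. The substitution $t\mapsto t^p$ shows that the sum \eqref{tame} is the same for $\theta$ and $\theta^p$. Hence $G(y^\beta)=G(y)$. By (E2) and \eqref{gamma},
\begin{equation}\label{beta}
\gamma(X,y^\beta,\psi)=\gamma(X,y,\psi)\quad\text{for all tame }y.
\end{equation}
By (E5) and \eqref{gamma}, we also have
\begin{equation}\label{betawild}
\gamma(X,w\otimes y^\beta,\psi)=\gamma(X,w\otimes y,\psi)\quad\text{for $w$ totally wild and $y$ tame}.
\end{equation}

Let $\mathcal T$ be the set of representations $\chi y$, with $\chi$ a character and $y$ tame and irreducible. Put $\alpha(\chi y)=\chi y^\beta$, which is well defined because $\beta$ fixes tame characters, and let $\alpha$ fix the other irreducible representations. This permutation commutes with twists and duals, and preserves dimensions, determinants and the integers $f(\Psi)$. As it commutes with $\nu$, it extends term by term to a permutation of the $\C$-parameters. It preserves $L$-factors of pairs by Lemma \ref{Lformula}.

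For $\gamma$-factors, it is enough to consider irreducible $\Psi=\chi y\in\mathcal T$ and $\Psi'$. If $\Psi'\notin\mathcal T$, then $\chi\Psi'$ is totally wild and we apply \eqref{betawild}. If $\Psi'=\chi'y'\in\mathcal T$, we apply \eqref{beta} when $\chi\chi'$ is tame, and \eqref{betawild} with $w=\chi\chi'$ when it is not. So $\alpha$ is admissible.

Write $q=p^f$, with $f>1$. For $d$ large, Zsigmondy's theorem gives a prime $r$ modulo which $p$ has order $fd$. Then $r>fd$, so we may suppose $r\neq\ell$. Let $\theta$ be a tame character of $F_d^\times$ whose restriction to the units has order $r$. As $q$ has order $d$ modulo $r$, the representation $y=\Ind_{F_d}^F\theta$ is irreducible. If $y^\beta\simeq y$, then $p\equiv q^j\pmod r$ for some $j$, so $fd$ divides $fj-1$. This is impossible. The same argument shows that $y^\beta$ is not an unramified twist of $y$. So $\alpha$ moves the parameter of the supercuspidal representation corresponding to $y$.
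\end{proof}

\begin{rem}
The second part applies, for example, to $(q,\ell)=(4,3)$, $(8,7)$, $(9,2)$ and $(27,13)$. It is consistent with Theorem \ref{main}, because $\alpha$ also moves the representations by which one twists. The family $\alpha\circ\C$ even agrees with $\C$ in rank one, so for these pairs the uniqueness theorem of \cite{H93} has no analogue for the ordinary $\ell$-modular factors.
\end{rem}

\end{document}
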